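\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Rr}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bmf}{\beta_c^{\mathrm{mf}}}
\newcommand{\Ii}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title[Phase coexistence in Kac--Potts models]
{A Short Proof of the First-Order Transition in Potts Models
with Kac Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

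\begin{abstract}
Gobron and Merola showed that the Potts model on $\Zz^d$, $d\ge2$, with
$Q\ge3$ colors and a ferromagnetic Kac interaction of sufficiently long
finite range, has $Q+1$ coexisting Gibbs states at some temperature. We give
a short, self-contained proof of their theorem which uses no Pirogov--Sinai
theory, cluster expansion, decay of correlations or reflection positivity.
The finite volume corrections to the pressure are bounded by applying
Shearer's inequality twice, once to an entropy and once to the logarithm of a
ferromagnetic partition function. A Peierls argument on the torus then gives
the result.
\end{abstract}

\maketitle

\section{Introduction}

The Potts model is a basic example of a system whose order--disorder
transition can be either continuous or of first order. In mean field theory
the transition is of first order as soon as the number $Q$ of colors is at
least three \cite{Wu,EW}. On the square lattice with nearest neighbor
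interactions it is continuous for $Q\le4$ \cite{DST} and of first order for
$Q>4$ \cite{DGHMT,RS}.

Reflection positivity gives a first order transition in several other
regimes: large $Q$ \cite{KS}, large dimension \cite{BC}, and certain
spread-out interactions of infinite range \cite{BCC}. It also applies to a
particle model whose Kac potential is modified so as to be constant on boxes
\cite{HJLP}. General Kac potentials, however, are not reflection positive.
Their study at a fixed small value of the scaling parameter $\ga$ starts from
the coarse graining of Lebowitz and Penrose \cite{LP}. When the phases are
related by a symmetry, this leads to a Peierls argument \cite{CP,BZ}. When
they are not, the established route is the version of Pirogov--Sinai theory
developed in \cite{LMP,P}.

By this route Gobron and Merola \cite{GM} proved that, for all $d\ge2$,
$Q\ge3$ and small $\ga$, the $Q$ ordered phases coexist with a disordered one
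at some temperature. A continuum model was later treated similarly
\cite{DMPV}. To our knowledge the theorem of \cite{GM} has had no other
proof. Its central difficulty is to compare the partition functions of
different phases, in a region of arbitrary shape, up to a small multiple of
the size of the boundary. In \cite{GM} this requires abstract contour models
with truncated weights, a cluster expansion, an interpolation of
Hamiltonians, an extended Dobrushin uniqueness criterion and a small
deviation estimate.

Here all of these are replaced by a one-page argument, based on two
observations.

\begin{itemize}
\item On a torus, a Peierls estimate needs only \emph{upper} bounds on the
partition functions of the regions cut out by a contour, in terms of the true
pressure of that torus. Such bounds hold throughout a window of temperatures,
whether or not the phase concerned is stable. The transition point can
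therefore be located at the very end, by the intermediate value theorem.

\item To bound the partition function of a region, fill its complement with a
slightly perturbed system which, by a mean field estimate, is in the desired
phase. Shearer's inequality bounds the entropy of the filling from below. The
same inequality bounds the logarithm of the partition function of the
composite system from above, because ferromagnetism makes it supermodular.
The volume terms of the two bounds cancel exactly.
\end{itemize}

This double use of Shearer's inequality appears to be new. The other
ingredients are known. The coarse grained description, the mean field surface
term and the factorization across a contour follow the pattern of
\cite{LP,LMP,P,GM}. Upper bounds valid for stable and unstable phases alike
are central in Zahradn\'{\i}k's work \cite{Z}, where they are obtained from
truncated contour models. The separate treatment of large contours on a torus
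is as in \cite{BI}, and the final continuity argument is in the spirit of
\cite{KS}. Shearer's inequality \cite{CGFS} has entered Peierls arguments
before, in a different role; see for instance \cite{PS}. Finally, we choose
where to cut around a contour by De Giorgi's slicing device from the calculus
of variations, which spares us any analysis of the minimizers of the mean
field functional. Unlike the Pirogov--Sinai approach, our method depends on
the ferromagnetic sign of the interaction through a correlation inequality,
and it says nothing about the decay of correlations.

Section 2 contains the model and the theorem, and Section 3 the definition of
contours. In Section 4 we state four propositions and deduce the theorem from
them. They are proved, in order, in Sections 5 to 8. The facts about the mean
field model that we need are derived in the Appendix.

\section{Model and main result}

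\head{Kac potentials:}
We identify the colors with the unit vectors $e_1,\dots,e_Q$ of $\Rr^Q$ and
call $S_Q$ their convex hull. A configuration $\xi$ assigns a color $\xi_i$
to each $i\in\Zz^d$, so that $\xi_i\cdot\xi_j=\Ii_{\{\xi_i=\xi_j\}}$. Norms
of vectors are Euclidean, and $\mu(f)$ is the expectation of $f$ under $\mu$.

Let $\mathcal J$ be a spherically symmetric probability density on $\Rr^d$,
supported in the unit ball, with a bounded derivative. Put
$J_\ga(i,j)=\ga^d\mathcal J(\ga(i-j))$. The Gibbs specification at inverse
temperature $\beta$ in a finite set $\La$ has weights proportional to
$e^{-\beta H_{\ga,\La}}$, where
\begin{equation}\label{eq:ham}
H_{\ga,\La}(\xi_\La|\xi_{\La^c})
=-\frac12\sum_{i,j\in\La,\ i\ne j}J_\ga(i,j)\,\xi_i\cdot\xi_j
-\sum_{i\in\La,\ j\notin\La}J_\ga(i,j)\,\xi_i\cdot\xi_j .
\end{equation}
The Riemann sum $\hat J_\ga=\sum_jJ_\ga(0,j)$ equals $1+O(\ga)$. We define
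the normalized kernel and the local average of the spins by
\[
J_{ij}=J_\ga(i,j)/\hat J_\ga,\qquad m_i=\sum_jJ_{ij}\,\xi_j\in S_Q .
\]

\head{Mean field:}
For $\rho\in S_Q$ let $s(\rho)=-\sum_q\rho_q\ln\rho_q$, and set
\[
\bmf=\frac{2(Q-1)}{Q-2}\ln(Q-1),\qquad
g(\rho)=\frac{\bmf}2|\rho|^2+s(\rho),\qquad g^*=\max_{S_Q}g .
\]
Note that $\bmf\ge2$. Let $\rho^0=(1/Q,\dots,1/Q)$. For $1\le a\le Q$, let
$\rho^a$ have $a$-th coordinate $(Q-1)/Q$ and all other coordinates
$1/(Q(Q-1))$. Thus the \emph{label} $0$ stands for the disordered phase and
the labels $1,\dots,Q$ for the ordered ones, and
$|\rho^0|<|\rho^1|=\dots=|\rho^Q|$. We write $M=\{\rho^0,\dots,\rho^Q\}$ and
$\delta=\min_{a\ne b}|\rho^a-\rho^b|$. The following classical fact is proved
in the Appendix.

\begin{lemma}\label{lem:mf}
We have $g=g^*$ on $M$, and there is $c>0$ such that
$g(\rho)\le g^*-c\dist(\rho,M)^2$ for all $\rho\in S_Q$.
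\end{lemma}

\head{Main result:}
As in \cite{GM}, measures are called \emph{mutually independent} when no one
of them lies in the convex hull of the rest.

\begin{thm}\label{thm:main}
Let $d\ge2$ and $Q\ge3$. There are $\bar\ga>0$ and $C$ such that, for every
$\ga\in(0,\bar\ga)$, the model \eqref{eq:ham} has $Q+1$ mutually independent
DLR measures $\mu^0,\dots,\mu^Q$ at some inverse temperature $\beta_c(\ga)$.
These measures are translation invariant and mutually singular, and
\begin{equation}\label{eq:main}
|\beta_c(\ga)-\bmf|\le C\ga^{1/2},\qquad
\mu^a\big(|m_0-\rho^a|\big)\le C\ga^{1/4}\quad(0\le a\le Q).
\end{equation}
\end{thm}

The first assertion is Theorem 2.1 of \cite{GM}. Since
$\mu^a(\xi_0)=\mu^a(m_0)$, the bound \eqref{eq:main} shows that the energy
per site of $\mu^a$ is $-\frac12|\rho^a|^2+O(\ga^{1/4})$. The transition
therefore has a latent heat.

Replacing $J_\ga(i,j)$ by $J_{ij}$ only rescales $\beta$ by a factor
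$1+O(\ga)$, so we work with $J_{ij}$ from now on. The letters $c,C$ denote
positive constants which may change from line to line. These, and the
constants implicit in $O(\cdot)$, depend only on $d$, $Q$ and $\mathcal J$.
All statements are for $\ga$ below a threshold which depends only on the same
data.

\section{Scales, phase labels and contours}

We use two lengths, $\ell=\lceil\ga^{-1/2}\rceil$ and $L=\ell^2$, so that
$\ga^{-1}\le L\le4\ga^{-1}$. All estimates take place on the torus
$T=(\Zz/nL\Zz)^d$, $n\ge10$, with constants independent of $n$. The kernel
$J_{ij}$, transferred to $T$, is nonnegative, symmetric and translation
invariant, and it satisfies
\begin{equation}\label{eq:J}
\sum_jJ_{ij}=1,\qquad J_{ij}=0\ \text{ if }|i-j|>L,\qquad
|J_{ij}-J_{ik}|\le C\ga^{d+1}|j-k| .
\end{equation}
In particular, for every configuration,
\begin{equation}\label{eq:lip}
|m_i-m_j|\le C\ga\,|i-j| .
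\end{equation}
The energy on $T$ is
\[
H=-\frac12\sum_{i,j\in T}J_{ij}\,\xi_i\cdot\xi_j
=-\frac12\sum_{i\in T}\xi_i\cdot m_i ,
\]
where the diagonal terms only add a constant. For $h\in\Rr^Q$, let
$\mu_{\beta,h}$ be the probability measure with weights
$\exp(-\beta H+\sum_ih\cdot\xi_i)/Z_{\beta,h}$. We put
$\mu_\beta=\mu_{\beta,0}$, and we call
\[
p(\beta)=|T|^{-1}\ln Z_{\beta,0}
\]
the pressure of the torus. The size $|X|$ of a set is always its number of
sites.

Divide $T$ into cubes of side $L$, called \emph{blocks}, and each block into
cubes of side $\ell$, called \emph{cells}. If $X$ is a union of blocks,
$X^{(k)}$ is the union of the blocks at distance at most $k$ from a block of
$X$, for the sup distance on the lattice of blocks. We set
$\partial X=X^{(1)}\setminus X$. Then $|X^{(k)}|\le(2k+1)^d|X|$, and the
sites of $X$ interact only with sites of $X^{(1)}$. Connectedness of sets of
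sites refers to nearest neighbors.

Let $r_i\in S_Q$ be the average of $\xi$ over the cell containing $i$. The
\emph{phase label} $\eta_i\in\{0,\dots,Q\}$ is the smallest $a$ which
minimizes $|m_i-\rho^a|$. The local deviation from equilibrium is measured by
\[
w_i=|m_i-\rho^{\eta_i}|^2+|r_i-m_i|^2 .
\]
Since $S_Q$ has diameter $\sqrt2$, we have
\begin{equation}\label{eq:w}
w_i\le4,\qquad |r_i-\rho^{\eta_i}|^2\le2w_i .
\end{equation}

The next definition involves an integer $K\ge2$, depending only on $d$, $Q$
and $\mathcal J$, which is fixed in \eqref{eq:K} below.

\begin{defin}\label{def:wall}
A \emph{jump} of a function on $T$ is a pair of nearest neighbors at which it
takes different values. A block is \emph{bad} if it contains an endpoint of a
jump of $\eta$, and $B$ is the union of the bad blocks. A \emph{contour} is a
connected component $\Ga$ of $B^{(K)}$. Its \emph{core} is $B\cap\Ga$, so
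that $\Ga=(B\cap\Ga)^{(K)}$.

A nonempty union $X$ of bad blocks is a \emph{wall} if there is a function
$\zeta:T\to\{0,\dots,Q\}$ which agrees with $\eta$ on $X^{(K)}$ and whose
jumps all have both endpoints in $X$.
\end{defin}

In other words, a wall is a part of $B$ which survives when all the other
contours are erased. We estimate probabilities of walls, and not of single
contours, because a contour which winds around the torus may be unable to
exist on its own.

\section{Main steps of the proof}

The first step is a quantitative form of the Lebowitz--Penrose theorem. It
says that most sites are close to a phase, and that a perturbation of size
larger than $\ga^{1/2}$ selects the phases predicted by mean field theory.

\begin{prop}\label{prop:LP}
Suppose that $\lambda=|\beta-\bmf|+|h|\le1$. Put
\[
\psi(a)=\tfrac12(\beta-\bmf)|\rho^a|^2+h\cdot\rho^a,\qquad
\psi^*=\max_a\psi(a).
\]
Then $\ln Z_{\beta,h}\ge(g^*+\psi^*)|T|$, and
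\begin{equation}\label{eq:LP}
\frac1{|T|}\sum_{i\in T}\mu_{\beta,h}(w_i)
+\mu_{\beta,h}\big(\psi^*-\psi(\eta_0)\big)\le C(\ga^{1/2}+\lambda^2).
\end{equation}
\end{prop}

Take $h=0$ and $\beta_\pm=\bmf\pm\kappa\ga^{1/2}$. By \eqref{eq:LP}, both
$\mu_{\beta_-}(\eta_0\ne0)$ and $\mu_{\beta_+}(\eta_0=0)$ are at most
$C(1+\kappa^2\ga^{1/2})/\kappa$. We fix the constant $\kappa$ so large that,
for small $\ga$,
\begin{equation}\label{eq:ends}
\mu_{\beta_-}(\eta_0=0)>\tfrac12>\mu_{\beta_+}(\eta_0=0),
\end{equation}
and we set $I=[\beta_-,\beta_+]$. For $\beta\in I$, the proposition and
translation invariance also give
\begin{equation}\label{eq:window}
p(\beta)\ge g^*-C\ga^{1/2},\qquad
\mu_\beta\big(|m_0-\rho^{\eta_0}|\big)\le C\ga^{1/4}.
\end{equation}

The second step is the heart of the proof. For a union of blocks
$\La\subset T$ and a label $a$, define
\begin{equation}\label{eq:Ha}
H^a_\La=-\frac12\sum_{i,j\in\La}J_{ij}\,\xi_i\cdot\xi_j
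-\frac12\sum_{i\in\La,\ j\notin\La}J_{ij}\,(2\xi_i-\rho^a)\cdot\rho^a,
\qquad Z^a_\La=\sum_{\xi_\La}e^{-\beta H^a_\La}.
\end{equation}
Thus $H^a_\La$ is the energy with the constant boundary condition $\rho^a$,
corrected by a mean field surface term. We set $Z^a_\emptyset=1$.

\begin{prop}\label{prop:surface}
For all $\beta\in I$, all labels $a$ and all unions of blocks $\La\subset T$,
\[
\ln Z^a_\La\le p(\beta)|\La|+C\ga^{1/4}|\partial\La| .
\]
\end{prop}

There is no error proportional to the volume, and there is no constraint on
the configurations in $Z^a_\La$. This bound takes the place of Sections 6 and
7 of \cite{GM}. Together with the free energy cost of the bad blocks, it
gives a Peierls estimate.

\begin{prop}\label{prop:peierls}
For all $\beta\in I$ and all nonempty unions of blocks $X\subset T$,
\[
\mu_\beta(X\text{ is a wall})\le e^{-c|X|}.
\]
\end{prop}

Summing over walls, we obtain long range order of the labels in the whole
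window $I$.

\begin{prop}\label{prop:LRO}
There is $n_0(\ga)$ such that, for $n\ge n_0(\ga)$, $\beta\in I$ and
$i,j\in T$,
\[
\mu_\beta(\eta_i\ne\eta_j)\le e^{-c\ga^{-d}}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:ends} and continuity in $\beta$, for each $n$ there is
$\beta_n\in I$ with $\mu_{\beta_n}(\eta_0=0)=1/2$. Extend configurations
periodically to $\Zz^d$. Along a subsequence, $\beta_n$ tends to some
$\beta_c(\ga)\in I$ and $\mu_{\beta_n}$ tends weakly to a measure $\mu$. The
specification has finite range and is continuous in $\beta$, so $\mu$ is a
DLR measure at $\beta_c(\ga)$. It is invariant under translations and under
permutations of the colors. As $m_i$ and $\eta_i$ are local functions,
\eqref{eq:window} and Proposition \ref{prop:LRO} give
\[
\mu(\eta_0=0)=\tfrac12,\qquad
\sup_{i\in\Zz^d}\mu\big(|m_i-\rho^{\eta_0}|\big)\le C\ga^{1/4}.
\]
By the ergodic theorem, the averages of $\xi_i$ over $[-k,k]^d$ converge
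$\mu$-almost surely to a random vector $\bar\xi$. The averages of $m_i$ have
the same limit, so $\mu(|\bar\xi-\rho^{\eta_0}|)\le C\ga^{1/4}$.

Let $E_a$ be the event that $\bar\xi$ exists and
$|\bar\xi-\rho^a|<\delta/2$. These are disjoint, translation invariant tail
events, and Markov's inequality gives
\begin{equation}\label{eq:E}
\mu(\xi\notin E_{\eta_0})\le C\ga^{1/4}.
\end{equation}
Hence $E_0$ and $E_1\cup\dots\cup E_Q$ both have probability at least $1/3$.
By color symmetry, $\mu(E_a)\ge1/(3Q)$ for every $a$. Conditioning on a tail
event preserves the DLR equations \cite[Chapter 7]{Ge}. The measures
$\mu^a=\mu(\,\cdot\,|E_a)$ are therefore translation invariant DLR measures.
They are mutually singular, hence mutually independent. Finally,
\eqref{eq:E} implies $\mu^a(\eta_0\ne a)\le C\ga^{1/4}$, and
$\mu^a\le3Q\mu$ implies $\mu^a(|m_0-\rho^{\eta_0}|)\le C\ga^{1/4}$. Since
$\beta_c(\ga)\in I$, this proves \eqref{eq:main}.
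\end{proof}

\section{Coarse graining and the mean field estimate}

Define
\[
u_i=\frac12|r_i|^2-\frac14\sum_{j\in T}J_{ij}|r_i-r_j|^2 ,
\]
so that $|u_i|\le1$ and $\sum_iu_i=\frac12\sum_{i,j}J_{ij}\,r_i\cdot r_j$.

\begin{lemma}\label{lem:cg}
Let $X,Y$ be unions of blocks and let $f:T\to S_Q$ be arbitrary. Then
\begin{gather}
\Big|\sum_{i\in X,\ j\in Y}J_{ij}\,f_i\cdot(\xi_j-r_j)\Big|
\le C\ga^{1/2}\min(|X|,|Y|),\label{eq:energy}\\
\sum_{\xi_Y}\exp\Big(-\sum_{i\in Y}s(r_i)\Big)\le e^{C\ga^{1/2}|Y|}.
\label{eq:entropy}
\end{gather}
Moreover, there is a constant $c_0>0$ such that for all $\xi$ and $i$,
\begin{equation}\label{eq:local}
\bmf\,u_i+s(r_i)\le g^*-2c_0w_i+C\ga .
\end{equation}
\end{lemma}

\begin{proof}
On each cell, $\xi_j-r_j$ has sum zero and $j\mapsto J_{ij}$ oscillates by at
most $C\ga^{d+1}\ell$. The cells within range of $i$ have total volume at
most $C\ga^{-d}$. Hence
\begin{equation}\label{eq:cell}
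\Big|\sum_{j\in Y}J_{ij}(\xi_j-r_j)\Big|\le C\ga\ell\le C\ga^{1/2}.
\end{equation}
The left side vanishes unless $i\in Y^{(1)}$, and \eqref{eq:energy} follows.

A cell has at most $e^{\ell^ds(\rho)}$ configurations with a given average
$\rho$, since each has probability $e^{-\ell^ds(\rho)}$ for independent spins
of mean $\rho$. There are at most $(\ell^d+1)^Q$ possible averages. This
gives \eqref{eq:entropy}, because $\ell^{-d}\ln(\ell^d+1)\le C/\ell$ for
$d\ge2$.

The left side of \eqref{eq:local} equals
$g(r_i)-\frac14\bmf\sum_jJ_{ij}|r_i-r_j|^2$. By the triangle inequality,
then \eqref{eq:cell} with $Y=T$ and Jensen's inequality,
\[
w_i\le2\dist(r_i,M)^2+3|r_i-m_i|^2
\le2\dist(r_i,M)^2+6\sum_jJ_{ij}|r_i-r_j|^2+C\ga .
\]
So \eqref{eq:local} follows from Lemma \ref{lem:mf}.
\end{proof}

Since $J$ is symmetric, \eqref{eq:energy} allows us to replace $\xi$ by $r$
in either factor, or in both, of a sum
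$\sum_{i\in X,\,j\in Y}J_{ij}\,\xi_i\cdot\xi_j$.

We write $\cS(\pi)$ for the Shannon entropy of a probability measure $\pi$.
We will use the Gibbs variational principle on a finite set:
$\ln\sum_\xi e^{U(\xi)}\ge\cS(\pi)+\pi(U)$ for every $\pi$, with equality
when $\pi$ is proportional to $e^U$.

\begin{proof}[Proof of Proposition \ref{prop:LP}]
Let $U=-\beta H+\sum_ih\cdot\xi_i$. Use independent spins of mean $\rho^a$ as
a trial measure. Since $\xi_i\cdot\xi_i\ge|\rho^a|^2$, this gives
$\ln Z_{\beta,h}\ge(g(\rho^a)+\psi(a))|T|$ for every $a$, which is the first
claim.

By \eqref{eq:energy}, both $\sum_iu_i$ and $\frac12\sum_ir_i\cdot m_i$ differ
from $-H$ by at most $C\ga^{1/2}|T|$. Therefore
\[
U\le\sum_i\Big[\bmf u_i+\tfrac12(\beta-\bmf)\,r_i\cdot m_i+h\cdot r_i
+C\ga^{1/2}\Big].
\]
Both $r_i$ and $m_i$ lie within $\sqrt{2w_i}$ of $\rho^{\eta_i}$. The two
middle terms thus add up to at most
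$\psi(\eta_i)+C\lambda\sqrt{w_i}\le\psi(\eta_i)+c_0w_i+C\lambda^2$. Put
$V=\sum_i[c_0w_i+\psi^*-\psi(\eta_i)]$. Then \eqref{eq:local} gives
\[
U+V\le\big(g^*+\psi^*+C(\ga^{1/2}+\lambda^2)\big)|T|-\sum_is(r_i).
\]
Exponentiate, sum over $\xi$ with \eqref{eq:entropy}, and divide by
$Z_{\beta,h}$. By the first claim and Jensen's inequality,
\[
\mu_{\beta,h}(V)\le\ln\mu_{\beta,h}(e^V)\le C(\ga^{1/2}+\lambda^2)|T| .
\]
All terms of $V$ are nonnegative and all $\eta_i$ have the same law, so
\eqref{eq:LP} follows.
\end{proof}

\section{Finite volume corrections to the pressure}

A real function $G$ on the subsets of $T$ is \emph{supermodular} if, for each
$i$, the increment $G(D\cup\{i\})-G(D)$ is a nondecreasing function of
$D\subset T\setminus\{i\}$. The next lemma is Shearer's inequality
\cite{CGFS} for the family of translates of a set, with its usual proof.

\begin{lemma}\label{lem:shearer}
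If $G$ is supermodular and translation invariant, and $G(\emptyset)=0$, then
$G(D)\le\frac{|D|}{|T|}G(T)$ for all $D\subset T$.
\end{lemma}

\begin{proof}
Order $T$ arbitrarily and put $G_i=G(\{j:j\le i\})-G(\{j:j<i\})$, so that
$\sum_iG_i=G(T)$. Adding the points of $D$ one by one in increasing order, we
get $G(D)\le\sum_{i\in D}G_i$. Average this inequality over the $|T|$
translations of $D$, which cover each site exactly $|D|$ times.
\end{proof}

We also need the second Griffiths inequality for the Potts model. It is a
special case of \cite{Gi}, and we recall a short derivation.

\begin{lemma}\label{lem:griffiths}
Consider Potts spins on a finite set, with weights proportional to
$\exp(\sum_{i,j}A_{ij}\,\xi_i\cdot\xi_j)$, where all $A_{ij}\ge0$. Then
$\Cov(\xi_i\cdot\xi_j,\xi_k\cdot\xi_l)\ge0$ for all $i,j,k,l$. If the weights
are multiplied by $\exp(\sum_it_i\,\xi_i\cdot e_a)$, for one color $a$ and
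with all $t_i\ge0$, then $\Cov(\xi_i\cdot e_a,\xi_k\cdot e_a)\ge0$ for all
$i,k$.
\end{lemma}

\begin{proof}
The spins can be sampled by coloring the clusters of a random-cluster
configuration independently and uniformly. Under the random-cluster measure,
increasing functions of the bonds are nonnegatively correlated. (For these
two facts see \cite[Theorems 1.13 and 3.8]{Gr}.) Given the bonds, the
indicators $\xi_i\cdot\xi_j$ and $\xi_k\cdot\xi_l$ are equal or independent,
so their conditional covariance is nonnegative. The conditional mean of
$\xi_i\cdot\xi_j$ is $1$ if $i$ and $j$ are connected and $1/Q$ otherwise, so
it is increasing in the bonds. The first claim follows.

For the second claim, add a site $\star$ coupled to each $i$ with strength
$t_i$, and apply the first claim to $\xi_i\cdot\xi_\star$ and
$\xi_k\cdot\xi_\star$. By color symmetry, their joint law is unchanged by
conditioning on $\xi_\star=e_a$.
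\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surface}]
Fix $\beta\in I$ and a label $a$. Put $\eps=\ga^{1/4}$ and
\[
v_i=\begin{cases}\xi_i\cdot e_a&\text{if }a\ge1,\\[2pt]
-\frac12\,\xi_i\cdot m_i&\text{if }a=0,\end{cases}
\qquad
U_D=-\beta H+\eps\sum_{i\in D}v_i,\qquad F(D)=\ln\sum_\xi e^{U_D}.
\]
Thus $U_D$ favors the phase $a$ in $D\subset T$, by a small field if $a\ge1$
and by a small rise in temperature if $a=0$. Let $\nu$ be the probability
measure proportional to $e^{U_T}$. It is translation invariant, and it equals
$\mu_{\beta,\eps e_a}$ if $a\ge1$ and $\mu_{\beta-\eps,0}$ if $a=0$.

\medskip\noindent\emph{Step 1: $\nu$ is in the phase $a$.}
Apply Proposition \ref{prop:LP} to $\nu$. As $|\beta-\bmf|\le\kappa\eps^2$,
we have $\lambda\le2\eps$ and $\psi(a)-\psi(b)\ge c\eps$ for all $b\ne a$.
Hence $|T|^{-1}\sum_i\nu(w_i)\le C\eps^2$ and $\nu(\eta_i\ne a)\le C\eps$.
All $r_i$ have the same law under $\nu$, and $\nu(\xi_i)=\nu(r_i)$. So
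\eqref{eq:w} gives, for every $i$,
\begin{equation}\label{eq:pure}
|\nu(\xi_i)-\rho^a|\le\nu\big(|r_i-\rho^a|\big)\le C\eps .
\end{equation}

\medskip\noindent\emph{Step 2: two applications of Lemma \ref{lem:shearer}.}
For $t\in[0,\eps]^T$, the second derivatives of
$\ln\sum_\xi\exp(-\beta H+\sum_it_iv_i)$ with respect to $t$ are the
covariances $\Cov(v_i,v_k)$ in the corresponding Gibbs measure. They are
nonnegative by Lemma \ref{lem:griffiths}. For $a\ge1$ this is its second
claim. For $a=0$ it follows from the first, because the couplings
$A_{ij}=\frac12(\beta-t_i)J_{ij}$ are nonnegative and
\[
\Cov(v_i,v_k)=\frac14\sum_{j,l}J_{ij}J_{kl}
\Cov(\xi_i\cdot\xi_j,\xi_k\cdot\xi_l).
\]
So $F-F(\emptyset)$ is supermodular.

Let $\nu_D$ be the marginal of $\nu$ on $D$. The function
$D\mapsto-\cS(\nu_D)$ is also supermodular, since the conditional entropy of
$\xi_i$ given $\xi_D$ decreases as $D$ grows. Both functions are translation
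invariant.

From now on let $D=T\setminus\La$. Since $F(\emptyset)=p(\beta)|T|$ and
$\cS(\nu)=F(T)-\nu(U_T)$, Lemma \ref{lem:shearer} yields
\begin{align}
F(D)&\le p(\beta)|\La|+\frac{|D|}{|T|}F(T),\label{eq:up}\\
\cS(\nu_D)&\ge\frac{|D|}{|T|}\cS(\nu)
=\frac{|D|}{|T|}F(T)
-\sum_{j\in D}\nu\Big(\frac\beta2\,\xi_j\cdot m_j+\eps v_j\Big).
\label{eq:down}
\end{align}
The last equality uses the translation invariance of $\nu$.

\medskip\noindent\emph{Step 3: gluing.}
Let $\pi=e^{-\beta H^a_\La}/Z^a_\La$, a probability measure on the spins in
$\La$, and let $\omega=\pi\otimes\nu_D$. The variational principle gives
\[
F(D)\ge\cS(\pi)+\cS(\nu_D)+\omega(U_D),\qquad
\cS(\pi)=\ln Z^a_\La+\beta\pi(H^a_\La).
\]
When we insert \eqref{eq:up} and \eqref{eq:down}, the terms in $F(T)$ cancel.
We are left with $\ln Z^a_\La+R\le p(\beta)|\La|$, where
\[
R=\beta\pi(H^a_\La)+\omega(U_D)
-\sum_{j\in D}\nu\Big(\frac\beta2\,\xi_j\cdot m_j+\eps v_j\Big).
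\]
In $R$, the interactions within $\La$ cancel, and so do those within $D$. The
terms $v_j$ with $j\in D\setminus\partial\La$ cancel too, as they depend only
on $\xi_D$. What remains is
\begin{align*}
R={}&\frac\beta2\sum_{i\in\La,\ j\in\partial\La}J_{ij}
\Big[2\pi(\xi_i)\cdot\big(\nu(\xi_j)-\rho^a\big)
+|\rho^a|^2-\nu(\xi_i\cdot\xi_j)\Big]\\
&+\eps\sum_{j\in\partial\La}\big[\omega(v_j)-\nu(v_j)\big].
\end{align*}
By \eqref{eq:energy}, replacing $\xi_i\cdot\xi_j$ by $r_i\cdot r_j$ changes
$R$ by at most $C\ga^{1/2}|\partial\La|$. After this replacement, each
bracket in the first line is $O(\eps)$ by \eqref{eq:pure}. Since
$\sum_iJ_{ij}=1$ and $|v_j|\le1$, we conclude that
$|R|\le C\eps|\partial\La|$.
\end{proof}

\section{Factorization and the Peierls estimate}

\begin{proof}[Proof of Proposition \ref{prop:peierls}]
Consider a configuration for which $X$ is a wall, and let $\zeta$ be as in
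Definition \ref{def:wall}. Put $W_k=\sum_{i\in X^{(k)}}w_i$.

\medskip\noindent\emph{Step 1: the cost of the bad blocks.}
If $\{i,j\}$ is a jump of $\eta$, then by \eqref{eq:lip}
\[
\delta\le\dist(m_i,M)+|m_i-m_j|+\dist(m_j,M)\le2\dist(m_i,M)+C\ga .
\]
So $\dist(m_i,M)\ge\delta/3$. By \eqref{eq:lip} again, $w_l\ge(\delta/4)^2$
whenever $|l-i|\le cL$. Every bad block $\Delta$ therefore satisfies
$\sum_{l\in\Delta^{(1)}}w_l\ge cL^d$. A site lies in $\Delta^{(1)}$ for $3^d$
blocks $\Delta$, so
\begin{equation}\label{eq:cost}
W_1\ge c_1|X|
\end{equation}
for a constant $c_1>0$ which does not depend on $K$.

\medskip\noindent\emph{Step 2: choice of the cut.}
Let $\theta=c_0/(\bmf+1)$, and fix $K\ge2$ such that
\begin{equation}\label{eq:K}
c_1(1+\theta)^{K-1}>4(2K+1)^d .
\end{equation}
By \eqref{eq:w}, $W_K\le4(2K+1)^d|X|$. In view of \eqref{eq:cost} and
\eqref{eq:K}, there is $k\in\{1,\dots,K-1\}$ with
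\begin{equation}\label{eq:slice}
W_{k+1}-W_k\le\theta W_k .
\end{equation}
Put $Y=X^{(k)}$ and $\La_a=\{i\notin Y:\zeta_i=a\}$.

The function $\zeta$ is constant on each connected component of
$T\setminus X$, so each $\La_a$ is a union of blocks. If $\Delta$ is a block
of $\La_a$, then $\Delta^{(1)}$ is connected and misses $X$, so $\zeta=a$ on
$\Delta^{(1)}$. It follows that $\partial\La_a\subset Y$. In particular, two
different sets $\La_a$ do not interact.

Every component of $T\setminus X$ touches a face of a block of $X$, so there
are at most $2d|X|/L^d$ components. Given $X$, the partition
$(Y,\La_0,\dots,\La_Q)$ of $T$ therefore has at most
\begin{equation}\label{eq:count}
K(Q+1)^{2d|X|/L^d}
\end{equation}
possible values.

\medskip\noindent\emph{Step 3: factorization.}
By \eqref{eq:Ha},
\[
-H+\sum_aH^a_{\La_a}
=\frac12\sum_{i,j\in Y}J_{ij}\,\xi_i\cdot\xi_j
+\frac12\sum_{i\in\partial Y,\ j\in Y}J_{ij}
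\big[2\xi_i\cdot\xi_j-(2\xi_i-\rho^{\zeta_i})\cdot\rho^{\zeta_i}\big].
\]
Here $\zeta_i=\eta_i$, because $\partial Y\subset X^{(K)}$. By
\eqref{eq:energy}, we may replace $\xi$ by $r$ on the right at a cost of at
most $C\ga^{1/2}|Y|$. After completing squares, the right side becomes
\[
\frac12\sum_{i,j\in Y}J_{ij}\Big[|r_j|^2-\frac12|r_i-r_j|^2\Big]
+\frac12\sum_{i\in\partial Y,\ j\in Y}J_{ij}
\Big[|r_j|^2-|r_i-r_j|^2+|r_i-\rho^{\eta_i}|^2\Big].
\]
By \eqref{eq:w} and \eqref{eq:slice}, this is at most
\[
\sum_{j\in Y}u_j+\sum_{i\in\partial Y}w_i\le\sum_{j\in Y}u_j+\theta W_k .
\]
Multiply by $\beta=\bmf+O(\ga^{1/2})$ and apply \eqref{eq:local}. Since
$\beta\theta\le c_0$ and $W_k\ge c_1|X|$, we obtain
\begin{equation}\label{eq:factor}
-\beta H\le-\beta\sum_aH^a_{\La_a}-\sum_{j\in Y}s(r_j)
+(g^*+C\ga^{1/2})|Y|-c_0c_1|X| .
\end{equation}

\medskip\noindent\emph{Step 4: summation.}
For a fixed partition, the exponential of the right side of
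\eqref{eq:factor} is a product of functions of
$\xi_Y,\xi_{\La_0},\dots,\xi_{\La_Q}$. We sum it over \emph{all}
configurations. By \eqref{eq:entropy}, the configurations which lead to this
partition have total weight at most
\[
e^{(g^*+C\ga^{1/2})|Y|-c_0c_1|X|}\prod_aZ^a_{\La_a}
\le\exp\Big(p(\beta)|T|+C\ga^{1/4}|Y|-c_0c_1|X|\Big).
\]
Here we used \eqref{eq:window}, Proposition \ref{prop:surface} and the
inclusions $\partial\La_a\subset Y$. Now divide by
$Z_{\beta,0}=e^{p(\beta)|T|}$ and multiply by \eqref{eq:count}. Since
$|Y|\le(2K+1)^d|X|$ and $|X|\ge L^d\ge\ga^{-d}$, the result is at most
$e^{-c_0c_1|X|/2}$ for small $\ga$.
\end{proof}

\section{Long range order on the torus}

The projection of a contour $\Ga$ on each coordinate circle is connected. We
call $\Ga$ \emph{small} if each of these projections has at most $nL/2$
sites, and \emph{large} otherwise. For a small contour, let
$R_\Ga\supset\Ga$ be the box which is the product of its projections. The
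following lemma is where the hypothesis $d\ge2$ is essential.

\begin{lemma}\label{lem:top}
The core of each small contour is a wall. If there are large contours, the
union of their cores is a wall. If there are none, $\eta$ is constant outside
the union of the boxes $R_\Ga$.
\end{lemma}

\begin{proof}
Regard the labels as integers. For a contour $\Ga$ and an oriented nearest
neighbor edge $(i,j)$, put $\alpha_\Ga(i,j)=\eta_j-\eta_i$ if $i,j\in\Ga$,
and $\alpha_\Ga(i,j)=0$ otherwise. Then $\sum_\Ga\alpha_\Ga$ is the gradient
of $\eta$, and $\alpha_\Ga(i,j)\ne0$ only if $i$ and $j$ both lie in the core
of $\Ga$. An elementary square containing such an edge lies entirely in
$\Ga$. So $\alpha_\Ga$ has zero circulation around every elementary square.

Let $\Ga$ be small. Since $d\ge2$, in each coordinate direction there is a
straight closed loop around the torus which misses $R_\Ga$. These $d$ loops
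and the elementary squares generate all cycles of $T$. Hence $\alpha_\Ga$ is
the gradient of a function $\zeta_\Ga$. As $\Ga$ is connected, we can choose
the additive constant so that $\zeta_\Ga=\eta$ on $\Ga$. Along a path from
any site to its first visit to $\Ga$, the function $\zeta_\Ga$ is constant,
so its values lie in $\{0,\dots,Q\}$. Thus the core of $\Ga$ is a wall.

On the connected set $T\setminus R_\Ga$, the function $\zeta_\Ga$ equals a
constant $z_\Ga$. It also equals $z_\Ga$ on every large contour, because a
large contour is connected, disjoint from $\Ga$ and not contained in $R_\Ga$.
Consequently
\[
\zeta=\eta-\sum_{\Ga\text{ small}}(\zeta_\Ga-z_\Ga)
\]
agrees with $\eta$ on all large contours and outside the boxes $R_\Ga$. Its
gradient is $\sum_{\Ga\text{ large}}\alpha_\Ga$. If there are no large
contours, $\zeta$ is constant. Otherwise its values lie in $\{0,\dots,Q\}$,
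by the same path argument, and it shows that the union of the cores of the
large contours is a wall.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LRO}]
The blocks of a core form a connected set in the graph which joins two blocks
at distance at most $2K+1$. This graph has bounded degree, so at most $C^k$
possible cores consist of $k$ blocks and contain a given block. If the core
of $\Ga$ has $k$ blocks, each projection of $\Ga$ has at most $(2K+1)kL$
sites.

If such a contour is small and $i\in R_\Ga$, its core lies within $(2K+1)k$
blocks of $i$. By Lemma \ref{lem:top} and Proposition \ref{prop:peierls}, the
probability that $i$ or $j$ lies in one of the boxes $R_\Ga$ is at most
\[
2\sum_{k\ge1}(Ck)^d\,C^k\,e^{-cL^dk}\le\tfrac12\,e^{-cL^d/2}.
\]

The core of a large contour has more than $n/(4K+2)$ blocks. Sum over all
nonempty families of disjoint sets which are possible cores of large
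contours, and apply Proposition \ref{prop:peierls} to the union of each
family. By Lemma \ref{lem:top}, the probability that a large contour exists
is at most
\[
\exp\Big(n^d\sum_{k>n/(4K+2)}C^ke^{-cL^dk}\Big)-1 .
\]
This tends to zero as $n\to\infty$, uniformly in $\beta\in I$. Outside these
two events we have $\eta_i=\eta_j$, by the last assertion of Lemma
\ref{lem:top}. Since $L\ge\ga^{-1}$, the proposition follows.
\end{proof}

\appendix
\section{The mean field model}

Lemma \ref{lem:mf} is well known; see \cite{Wu,EW}. We include a proof to
keep the paper self-contained.

\begin{proof}[Proof of Lemma \ref{lem:mf}]
Write $g(\rho)=\sum_qf(\rho_q)$ with $f(t)=\frac12\bmf t^2-t\ln t$. Since
$f'(0+)=+\infty$, a maximizer of $g$ has positive coordinates, and $f'$ takes
the same value at all of them. The function $f''(t)=\bmf-1/t$ is strictly
increasing. Hence the coordinates take at most two values, and if there are
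two, then $f''>0$ at the larger one. That value can occur only once, for
otherwise a transfer of mass between two such coordinates would increase $g$.
Up to a permutation, every maximizer is therefore of the form
\[
\rho(x)=\Big(\frac{1+x}2,\frac{1-x}{2(Q-1)},\dots,\frac{1-x}{2(Q-1)}\Big),
\qquad -1<x<1 .
\]
For $G(x)=g(\rho(x))$, the value of $\bmf$ gives
\begin{align*}
G'(x)&=\frac{\bmf\,(Q-2+Qx)}{4(Q-1)}-\frac12\ln(Q-1)-\artanh x\\
&=\frac{\bmf\,Q}{4(Q-1)}\,x-\artanh x .
\end{align*}
Thus $G$ is even. Its derivative is strictly concave on $[0,1)$, and vanishes
at $0$ and at $x_*=(Q-2)/Q$, because $\artanh x_*=\frac12\ln(Q-1)$. It
follows that $G$ is maximal exactly at $\pm x_*$, and that
$G''(\pm x_*)<0$. Since $\rho(-x_*)=\rho^0$ and $\rho(x_*)=\rho^1$, the set
of maximizers of $g$ is $M$.

It remains to check that the Hessian of $g$, which is diagonal with entries
$f''(\rho_q)$, is negative definite on $\{y:\sum_qy_q=0\}$ at each point of
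$M$. At $\rho^0$ it is $f''(1/Q)$ times the identity, and $G''(-x_*)<0$
forces $f''(1/Q)<0$. At $\rho^1$, the space splits into the direction
$\rho'(x_*)$ and the subspace $\{y_1=0\}$, and these are orthogonal for the
Hessian. It is negative on the first because $G''(x_*)<0$, and on the second
because $f''(1/(Q(Q-1)))<f''(1/Q)<0$. The other points of $M$ follow by
symmetry. Taylor's formula near $M$ and compactness away from $M$ give the
quadratic bound.
\end{proof}

\end{document}
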